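\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fe}{\mathfrak{e}}

\title[Exceptional jumps of Picard ranks]{A short proof of the theorem on exceptional jumps of Picard ranks}
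\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shankar, Shankar, Tang and Tayou proved that an $\cO_K$-point of a GSpin Shimura variety meets the special divisors $\cZ(Dm^2)$ above infinitely many primes of the number field $K$. They deduced that the Picard rank of a K3 surface with potentially good reduction everywhere jumps infinitely often.

We give a short proof of their theorem on special divisors. One elementary argument bounds the local intersections at the finite and the infinite places, with no circle method and no averaging over $m$. The proof also allows the integers $Dm^2$ to be replaced by much sparser sequences, such as $2^{2^j}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Picard ranks of reductions of K3 surfaces}
The geometric Picard rank of a K3 surface over a number field $K$ cannot drop at a prime of good reduction. Charles \cite{Cha14} asked whether it must increase at infinitely many primes. Shankar, Shankar, Tang and Tayou \cite{SSTT} showed that it does when the surface has potentially good reduction everywhere. In \cite[\S 9]{SSTT} they derive this, along with results on rational curves and on split reductions of abelian varieties, from one theorem about Shimura varieties. That theorem is the subject of this paper.

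\subsection{Special divisors on GSpin Shimura varieties}
Fix a maximal even lattice $(L,Q)$ of signature $(b,2)$, with $b\geq 3$. Let $\cM$ be the integral model over $\Z$ of its GSpin Shimura variety, and let $\cZ(m)\to\cM$, for $m\geq1$, be the special divisors of \cite{AGHMP}. As in \cite{SSTT}, a $K$-point of $\cM$ is called \emph{Hodge-generic} if it lies in the image of no $\cZ(m)$.

\begin{theorem}[{\cite[Theorems 1.8 and 2.4]{SSTT}}]\label{sstt}
Let $\cY\in\cM(\cO_K)$ have Hodge-generic generic fiber, and let $D$ be a positive integer. For infinitely many primes $\fP$ of $K$, the geometric point $\cY_{\overline\fP}$ lies in the image of $\cZ(Dm^2)$ for some $m\geq 1$.
\end{theorem}

We prove the following statement, of which Theorem \ref{sstt} is the case $S=\{Dm^2:m\geq1\}$.

\begin{theorem}\label{main}
Let $\cY\in\cM(\cO_K)$ have Hodge-generic generic fiber. Let $S$ be a set of positive integers such that, for some $C>1$,
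\begin{equation}\label{sparse}
S\cap[X,X^C]\neq\emptyset\quad\text{for all sufficiently large }X.
\end{equation}
For infinitely many primes $\fP$ of $K$, the point $\cY_{\overline\fP}$ lies in the image of $\cZ(m)$ for some $m\in S$.
\end{theorem}

Thus $S$ may consist of the primes, of the powers of a fixed integer greater than $1$, or of the numbers $2^{2^j}$.

The first results of this kind over number fields are due to Charles \cite{Cha18}, for pairs of elliptic curves, and to Shankar--Tang \cite{ST}, for abelian surfaces with real multiplication. David--Fu--Wang \cite{DFW} have made Charles's theorem quantitative. Tayou \cite{Tay} extended Theorem \ref{sstt} to points with bad reduction by supplementing the estimates of \cite{SSTT} with estimates at the boundary; we do not treat that extension. For generically ordinary curves in characteristic $p$, Jiang--Shankar \cite{JS} can handle any infinite set of integers prime to $p$. They rely on an algebraicity theorem whose analogue over number fields they expect to be false.

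\subsection{Strategy of the proof}
The framework is that of \cite{Cha18,SSTT}: we compare the height of $\cY$ with respect to $\cZ(m)$ with its local terms. At each place $w$ there is a quadratic lattice $L_w$ of rank at most $b+2$. A vector $\lambda\in L_w$ with $Q(\lambda)=m$ has a \emph{depth}, which measures how close $\cY$ is to the corresponding branch of $\cZ(m)$. The local term at $w$ is governed by the sum $I_w(m)$ of these depths. Write $\Delta_w(m)$ for the largest of them. There are three steps.

\begin{enumerate}
\item The Cauchy--Schwarz inequality shows that few vectors have large depth. This gives
\[
I_w(m)\ll \bigl(1+m^{-\frac18}\Delta_w(m)\bigr)\,m^{\frac b2}\sqrt{\log m}.
\]
\item The modularity theorem of Howard--Madapusi Pera \cite{HMP} implies that the local terms add up to $\asymp m^{b/2}\log m$. They are nonnegative, so $\Delta_w(m)\leq m^b$ for large $m$.
\item This bound improves itself. Vectors of widely different depths are linearly independent, and $L_w$ has bounded rank. It follows that there are arbitrarily large $m\in S$ for which $\Delta_w(m)\leq m^{1/8}$ at any given finite set of places.
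\end{enumerate}
For these $m$, the given places contribute $O(m^{b/2}\sqrt{\log m})$, and so some other place must contribute as well.

Step (3) is the main new point. It replaces the two separate arguments of \cite[\S 6.2 and \S 7]{SSTT}, which compare many values of $m$ in a dyadic interval. Because of it, the rough count in step (1) is enough. We do not need the circle method theorems of Heath-Brown and Niedermowwe, Hanke's recursion for local densities, successive minima, or the rank bound for special endomorphisms of $p$-divisible groups. In step (2) we estimate the Green function directly from its definition, which avoids its hypergeometric expansion and the derivatives of Eisenstein coefficients. The results that we quote are all stated below, and all belong to the background on which \cite{SSTT} also rests. We use no result proved in \cite{SSTT}.

Several ideas are borrowed. Extracting a diophantine bound from the height, as in step (2), is a central idea of \cite[Theorem 5.8]{SSTT}. Grothendieck--Messing theory is applied to this problem in \cite{ST,SSTT}. The truncated Poincar\'e series of \S\ref{sec:arch}, and the fact that it lifts to Kudla's Green function \cite{Kud}, come from Ehlen--Sankaran \cite{ES}, who credit Bruinier with suggesting the truncation. Step (1) is a differencing argument in the manner of Hua's lemma \cite[Chapter 2]{Vau}, and step (3) is a gap principle of a type familiar in diophantine approximation.

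\subsection{Organization of the paper}
In \S\ref{sec:gspin} we introduce the lattices $L_w$ and the depth, and in \S\ref{sec:height} we recall what is known about the height. Steps (1), (2) and (3) occupy \S\ref{sec:count}, \S\ref{sec:arch} and \S\ref{sec:gap} respectively. Theorem \ref{main} is proved in \S\ref{sec:proof}.

\subsection{Notations}
We fix $L$, $K$ and $\cY$ as in Theorem \ref{main}, and put $k=1+\frac b2\geq\frac52$. A \emph{place} $w$ is either an embedding $\sigma:K\hookrightarrow\C$ or a prime $\fP$ of $K$. Accordingly, $|\cdot|_w$ is the usual absolute value on $\Q$ or the $p$-adic one, where $\fP\mid p$. Implied constants may depend on $L$, $\cY$ and the places under consideration, but never on $m$. We write $\log^+=\max(\log,0)$.

\section{Special divisors and their local lattices}\label{sec:gspin}

\subsection{Special endomorphisms}
Let $\cA\to\cM$ be the Kuga--Satake abelian scheme. For each $\cM$-scheme $T$ there is a group $V(\cA_T)\subset\End(\cA_T)$ of \emph{special endomorphisms}. We use the following facts from \cite[\S\S4.1--4.5]{AGHMP}; see in particular Propositions 4.3.4, 4.5.4 and 4.5.8 there.
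\begin{enumerate}
\item[(a)] If $T$ is connected, an endomorphism of $\cA_T$ which is special at one geometric point is special.
\item[(b)] If $T$ is a geometric point, $V(\cA_T)$ is a lattice of rank at most $b+2$, and the rule $\lambda\circ\lambda=[Q(\lambda)]$ defines a positive definite integral quadratic form $Q$ on it.
\item[(c)] The morphism $\cZ(m)\to\cM$ represents $T\mapsto\{\lambda\in V(\cA_T):\lambda\circ\lambda=[m]\}$. It is finite and unramified, and defines an effective Cartier divisor on $\cM$.
\item[(d)] A complex point of $\cM$ determines a lattice $L'$ in the genus of $L$, an identification of its discriminant group with $L^\vee/L$, and a negative definite plane in $L'\otimes\R$. The point lies on $\cZ(m)$ if and only if some $\lambda\in L'$ with $Q(\lambda)=m$ is orthogonal to this plane.
\end{enumerate}

\subsection{A normed lattice at each place}
For an embedding $\sigma$, let $L_\sigma$ and $x$ be the lattice and the plane attached to the complex point $\cY^\sigma$. Write $\lambda_x$ for the orthogonal projection of $\lambda$ to $x$, and set
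\[
\|\lambda\|_\sigma=|Q(\lambda_x)|^{\frac12}.
\]
The quadratic form $Q(\lambda)+2\|\lambda\|_\sigma^2$ on $L_\sigma\otimes\R$ is positive definite.

For a prime $\fP\mid p$ with ramification index $e$, let $\cO$ be the completed strict henselization of $\cO_K$ at $\fP$, and let $\pi$ be a uniformizer. Put $V_n=V(\cA_{\cO/\pi^n})$ and $L_\fP=V_1$. By rigidity \cite[Lemma 1.1.3]{Kat}, reduction from $\cO/\pi^n$ to $\cO/\pi$ is injective on endomorphisms, and its cokernel is killed by a power of $p$. So the $V_n$ form a decreasing chain, and by (a) we can fix an integer $N\geq1$ with $NV_1\subset V_{2e}$. For $\lambda\in L_\fP$, set
\[
n(\lambda)=\sup\{n:\lambda\in V_n\},\qquad \|\lambda\|_\fP=p^{-n(N\lambda)/e}.
\]

A finite unramified $\cO$-scheme is a disjoint union of closed subschemes of $\Spec\cO$. By (c), the pullback of $\cZ(m)$ to $\cO$ has one component for each $\lambda\in L_\fP$ with $Q(\lambda)=m$, and this component has length $n(\lambda)$. The pullback has empty generic fiber, since $\cY_K$ is Hodge-generic. Hence $n(\lambda)$ is finite for $\lambda\ne0$, and the intersection multiplicity at $\fP$ is
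\begin{equation}\label{length}
(\cY.\cZ(m))_\fP=\sum_{\lambda\in L_\fP,\ Q(\lambda)=m}n(\lambda).
\end{equation}

\begin{lemma}\label{norm}
For every place $w$, all $\lambda,\mu\in L_w$ and all $a\in\Z$, we have
\[
\|\lambda+\mu\|_w\leq\|\lambda\|_w+\|\mu\|_w,\qquad
\|a\lambda\|_w=|a|_w\|\lambda\|_w,\qquad
\|\lambda\|_w>0\ \text{ if }\lambda\neq0.
\]
\end{lemma}

\begin{proof}
For $w=\sigma$ the first two properties are clear. A nonzero vector orthogonal to $x$ has $Q(\lambda)>0$, so the third follows from (d) and Hodge-genericity.

For $w=\fP$ the third property was noted above. Let $H=H^1_{\mathrm{dR}}(\cA_\cO/\cO)$, with Hodge filtration $\Fil\subset H$. For $n\geq 2e$, the ideal $(p^2)$ of $\cO/\pi^n$ has nilpotent divided powers, even when $p=2$. By Grothendieck--Messing theory \cite[Chapter V]{Mes}, the ring $\End(\cA_{\cO/p^2})$ acts $\cO$-linearly on $H$, and an element lifts to $\cO/\pi^n$ exactly when it preserves $\Fil$ modulo $\pi^n$. By (a), a lift of a special endomorphism is special. The action therefore gives an additive map
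\[
\mathrm{ob}:V_{2e}\longrightarrow\Hom_\cO(\Fil,H/\Fil)
\]
to a free $\cO$-module, such that $n(\lambda)$ is the $\pi$-adic valuation of $\mathrm{ob}(\lambda)$. Thus $\|\lambda\|_\fP$ is the $p$-adic norm of $\mathrm{ob}(N\lambda)$, and the first two properties follow.
\end{proof}

We extend $\|\cdot\|_w$ to $L_w\otimes\Q$ by homogeneity.

\subsection{Depth}
Put $\kappa_\sigma(m)=\sqrt m$ and $\kappa_\fP(m)=1$. The \emph{depth} of a vector $\lambda\in L_w$ with $Q(\lambda)=m\geq 1$ is
\[
\delta_w(\lambda)=\log^+\frac{\kappa_w(m)}{\|\lambda\|_w}.
\]
If the depth is positive, the coordinates of $\lambda$ in any fixed basis are $O(\sqrt m)$. Indeed, $Q$ is definite at a finite place, and $Q(\lambda)+2\|\lambda\|_\sigma^2<3m$ at an infinite one. We may therefore define
\[
I_w(m)=\sum_{\lambda\in L_w,\ Q(\lambda)=m}\delta_w(\lambda),\qquad
\Delta_w(m)=\max_{\lambda\in L_w,\ Q(\lambda)=m}\delta_w(\lambda),
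\]
an empty maximum being $0$. Since $n(\lambda)\leq n(N\lambda)$, equation \eqref{length} gives
\begin{equation}\label{compare}
(\cY.\cZ(m))_\fP\ \leq\ \frac{e}{\log p}\,I_\fP(m)\ \leq\ (\cY.\cZ(N^2m))_\fP.
\end{equation}

\section{The global height}\label{sec:height}

This section only recalls definitions and known results.

\subsection{Bruinier's Green function}
Write $\tau=u+iv$ for a point of the upper half plane, $q=e^{2\pi i\tau}$ and $d\mu=v^{-2}du\,dv$. Let $\cF_T$ be the part $v\leq T$ of the standard fundamental domain of $\mathrm{SL}_2(\Z)$. Let $\Gamma=\mathrm{Mp}_2(\Z)$, and let $\Gamma_\infty$ be the full stabilizer of $\infty$. The Weil representation $\rho_L$ of $\Gamma$ on $\C[L^\vee/L]$ is unitary. We denote the standard basis by $(\fe_\beta)$, and use the standard bilinear pairing $\langle\, ,\rangle$ to realize the dual $\rho_L^\vee$ on the same space.

For a function $f$ on $\R_{>0}$, consider the Poincar\'e series of weight $2-k$
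\begin{equation}\label{poincare}
P_m[f](\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
f(m\im\gamma\tau)\,e^{-2\pi i m\gamma\tau}\,(c\tau+d)^{k-2}\,\rho_L^\vee(\gamma)^{-1}\fe_0,
\end{equation}
where $(c,d)$ is the bottom row of $\gamma$. The Hejhal--Poincar\'e series of \cite[\S1.3]{Bru}, normalized to have principal part $q^{-m}\fe_0$, is
\[
F_m=P_m[g],\qquad g(y)=\frac1{\Gamma(k-1)}\int_0^{4\pi y}e^{-t}t^{k-2}\,dt.
\]
Its constant term
\[
a(m)=\int_0^1\langle F_m(u+iv),\fe_0\rangle\,du
\]
does not depend on $v$, and $-a(m)$ is the coefficient of $q^m\fe_0$ in the Eisenstein series $E$ of weight $k$ for $\rho_L$ with constant term $\fe_0$ \cite[\S1.3]{Bru}. By \cite{BK}, $a(m)$ is a fixed positive multiple of $m^{b/2}\prod_p\mu_p(m)$, where $\mu_p(m)$ is the $p$-adic density of solutions of $Q(\lambda)=m$ in $L$. This yields the standard estimate\footnote{As $L$ has rank at least $5$, the usual bound for quadratic Gauss sums gives $\mu_p(m)=1+O(p^{-3/2})$ uniformly in $m$ and $p$. As $L$ is also maximal, $L\otimes\Z_p$ splits off a hyperbolic plane $x_1x_2$. Counting the solutions in which $x_1$ is a unit gives $\mu_p(m)\geq1-1/p$.}
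\begin{equation}\label{eisenstein}
0<a(m)\asymp m^{\frac b2}\qquad(m\geq1).
\end{equation}

The Siegel theta function at $\cY^\sigma$ is
\[
\Theta(\tau)=v\sum_{\lambda\in L_\sigma^\vee}q^{Q(\lambda)}e^{-4\pi v\|\lambda\|_\sigma^2}\,\fe_{\lambda+L_\sigma}.
\]
It transforms with weight $k-2$ under $\rho_L$ \cite[Theorem 4.1]{Bor}. Bruinier's Green function $\Phi_m$ for $\cZ(m)$ is the regularized theta lift of $F_m$ \cite[\S2.2]{Bru}. At the point $\cY^\sigma$, which is not on $\cZ(m)$, its value is
\begin{equation}\label{green}
\Phi_m(\cY^\sigma)=\lim_{T\to\infty}\Bigl(\int_{\cF_T}\langle F_m,\Theta\rangle\,d\mu-a(m)\log T\Bigr).
\end{equation}

\subsection{The modularity theorem}
Let $\widehat\cZ(m)$ be the line bundle $\cO(\cZ(m))$, metrized so that its canonical section has squared norm $e^{-\Phi_m}$. The arithmetic degree of its pullback along $\cY$ is\footnote{The functions $F_m$ and $\Phi_m$ of \cite{Bru,SSTT} are twice ours. The proof would be the same with any positive constant in place of $\frac12$.}
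\begin{equation}\label{height}
h(m)=\frac12\sum_\sigma\Phi_m(\cY^\sigma)+\sum_\fP(\cY.\cZ(m))_\fP\log|\cO_K/\fP|.
\end{equation}

\begin{theorem}[Howard--Madapusi Pera]
There is a holomorphic modular form of weight $k$ for $\rho_L$ in which the coefficient of $q^m\fe_0$ is $h(m)$ for every $m\geq1$.
\end{theorem}

This is the modularity of the generating series of metrized special divisors \cite[\S9]{HMP}, evaluated on $\cY$. As $L$ is maximal, the form is a multiple of $E$ plus a cusp form. Hecke's bound $O(m^{k/2})$ for the coefficients of a cusp form, together with \eqref{eisenstein}, gives
\begin{equation}\label{heightbound}
h(m)=O(m^{\frac b2}).
\end{equation}

\section{A counting result for quadratic forms}\label{sec:count}

The goal of this section is to bound $I_w(m)$ in terms of $\Delta_w(m)$. We begin with a statement about diagonal forms.

\begin{proposition}\label{count}
Let $r\geq5$, let $d_1,\dots,d_r\in\Q^\times$, and let $R\geq2$. Let $B\subset\Z^r\cap[-R,R]^r$ be a set on which $\sum d_ix_i^2$ is constant. Suppose that each line parallel to the first axis contains at most $\varepsilon R$ points of the difference set $B-B$. Then
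\[
|B|\ll\varepsilon^{\frac14}R^{r-2}\sqrt{\log R},
\]
where the implied constant depends only on $d_1,\dots,d_r$.
\end{proposition}

The hypothesis on $B-B$ always holds with $\varepsilon=5$.

\begin{proof}
We may assume that the $d_i$ are integers and that $B\neq\emptyset$, so that $\varepsilon R\geq1$. By fixing $x_6,\dots,x_r$, we reduce to $r=5$. Write $x=(y,z)\in\Z^3\times\Z^2$, and write the equation satisfied on $B$ as $Q_3(y)+Q_2(z)=m$. The set $H=\{h\in\Z^3:(h,0)\in B-B\}$ has $O(\varepsilon R^3)$ elements. With all coordinates ranging over $\Z\cap[-R,R]$, put
\begin{align*}
E_2&=\bigl|\{(z,z'):Q_2(z)=Q_2(z')\}\bigr|,\\
E_3&=\bigl|\{(y,y'):Q_3(y)=Q_3(y'),\ y-y'\in H\}\bigr|.
\end{align*}
For each value $j$ of $Q_2$, let $\alpha_j$ be the number of $z$ with $Q_2(z)=j$, and let $\beta_j$ be the largest size of a fiber $\{y:(y,z)\in B\}$ over such a $z$. Two points $y,y'$ of such a fiber satisfy $Q_3(y)=Q_3(y')=m-j$ and $y-y'\in H$. Hence
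\begin{equation}\label{cauchy}
|B|^2\leq\Bigl(\sum_j\alpha_j\beta_j\Bigr)^2\leq\sum_j\alpha_j^2\sum_j\beta_j^2\leq E_2E_3.
\end{equation}

Let $n\in\{2,3\}$. A pair counted by $E_n$ is determined by its difference $h$ and its sum $s$. These lie in $[-2R,2R]^n$ and satisfy $\sum d_ih_is_i=0$, where $i$ runs over the variables of $Q_n$. The difference $h=0$ accounts for $O(R^n)$ pairs. For $h\neq0$, let
\[
\nu(h)=\frac{\max_i|h_i|}{\gcd(h)}\leq 2R.
\]
The integral solutions $s$ form a lattice of rank $n-1$. Its covolume is the length of the primitive vector proportional to $(d_ih_i)$, which is $\asymp\nu(h)$. The number of $s$ in the box is therefore
\[
\ll R^{n-2}+\frac{R^{n-1}}{\nu(h)}\ll\frac{R^{n-1}}{\nu(h)}.
\]
(For $n=3$, either these points are collinear, or Pick's theorem applies to their convex hull.) There are $O(\nu^{n-1}\cdot R/\nu)$ vectors $h$ with $\nu(h)=\nu$, and together they account for $O(R^n\nu^{n-3})$ pairs.

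For $n=2$, summing over $\nu$ gives $E_2\ll R^2\log R$. For $n=3$, we sum over $\nu\leq\sqrt\varepsilon R$ and use the size of $H$ for the remaining $h$. This gives
\[
E_3\ll R^3+\sqrt\varepsilon R\cdot R^3+|H|\cdot\frac{R^2}{\sqrt\varepsilon R}\ll\sqrt\varepsilon R^4.
\]
Now apply \eqref{cauchy}.
\end{proof}

\begin{corollary}\label{local}
Fix a place $w$ and a Euclidean norm on $L_w\otimes\R$, and let $m\geq2$.
\begin{enumerate}
\item For $R\geq2$, there are $O(R^b\sqrt{\log R})$ vectors $\lambda\in L_w$ of Euclidean length at most $R$ with $Q(\lambda)=m$.
\item We have $I_w(m)\ll\bigl(1+m^{-\frac18}\Delta_w(m)\bigr)\,m^{\frac b2}\sqrt{\log m}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $L_w\neq0$. Choose a $Q$-orthogonal basis $(e_i)$ of $L_w\otimes\Q$ whose $\Z$-span contains $L_w$. If the rank is less than $b+2$, add variables with $d_i=1$ that vanish on $L_w$. Then Proposition \ref{count} applies to subsets of $L_w$, with $r=b+2$. Taking $\varepsilon=5$ gives (1).

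For $t\geq0$, let $B_t=\{\lambda\in L_w:Q(\lambda)=m,\ \delta_w(\lambda)>t\}$. This set lies in a box of size $R\asymp\sqrt m$. If two points of $B_t-B_t$ differ by $ae_1$, then Lemma \ref{norm} gives
\[
|a|_w\,\|e_1\|_w\leq4\kappa_w(m)e^{-t},\qquad\text{with }\|e_1\|_w>0.
\]
At an infinite place this says that $|a|\ll Re^{-t}$. At a finite place it says that $a$ is divisible by a power of $p$ which is $\gg e^t$. In both cases a line parallel to $e_1$ contains $O(1+Re^{-t})$ points of $B_t-B_t$. Proposition \ref{count}, with $\varepsilon\asymp e^{-t}+R^{-1}$, gives
\[
|B_t|\ll\bigl(e^{-\frac t4}+m^{-\frac18}\bigr)\,m^{\frac b2}\sqrt{\log m}
\]
uniformly in $t$. Since $I_w(m)=\int_0^{\Delta_w(m)}|B_t|\,dt$, we obtain (2).
\end{proof}

\section{The archimedean estimate and the diophantine bound}\label{sec:arch}

\subsection{Estimating the Green function}

\begin{proposition}\label{arch}
For every embedding $\sigma$ and every $m\geq2$, we have
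\[
\Phi_m(\cY^\sigma)=2I_\sigma(m)-a(m)\log m+O\bigl(m^{\frac b2}\sqrt{\log m}\bigr).
\]
\end{proposition}

\begin{proof}
Let $\chi$ be the characteristic function of $[1,\infty)$, and write
\[
F_m=P+G,\qquad P=P_m[\chi],\quad G=P_m[g-\chi].
\]
We evaluate the two resulting parts of \eqref{green}, with $T>m$. Recall that $\im\gamma\tau\leq1/v$ whenever $c\neq0$.

\smallskip
\emph{The contribution of $P$.} A point with $v\geq1/m$ is equivalent to a point of $\cF_T$ if and only if $v\leq T$. Unfolding the sum \eqref{poincare} therefore gives
\[
\int_{\cF_T}\langle P,\Theta\rangle\,d\mu
=\int_{1/m}^T\int_0^1q^{-m}\langle\fe_0,\Theta\rangle\,\frac{du\,dv}{v^2}
=\sum_{\substack{\lambda\in L_\sigma\\ Q(\lambda)=m}}\int_{1/m}^Te^{-4\pi v\|\lambda\|_\sigma^2}\,\frac{dv}v.
\]
Put $y=\|\lambda\|^2_\sigma/m$. As $T\to\infty$, the term indexed by $\lambda$ increases to
\[
\int_1^\infty e^{-4\pi ty}\,\frac{dt}t=\log^+\frac1y+O(e^{-y})=2\delta_\sigma(\lambda)+O(e^{-y}).
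\]
For $j\geq1$, the vectors with $y\leq j$ satisfy $Q(\lambda)+2\|\lambda\|_\sigma^2\leq3jm$. By Corollary \ref{local}(1), there are $O\bigl((jm)^{b/2}\sqrt{\log(jm)}\bigr)$ of them. Summing this bound against $e^{-j}$, we get
\begin{equation}\label{partP}
\lim_{T\to\infty}\int_{\cF_T}\langle P,\Theta\rangle\,d\mu=2I_\sigma(m)+O\bigl(m^{\frac b2}\sqrt{\log m}\bigr).
\end{equation}

\smallskip
\emph{The contribution of $G$.} The function $e^{2\pi y}|g(y)-\chi(y)|$ is $O(y^{k-1})$ near $0$ and decays exponentially at infinity. In particular it is $O(\min(1,y^{k-9/8}))$. We bound \eqref{poincare} term by term, using that $\rho_L^\vee$ is unitary and that $\im\gamma\tau=v/|c\tau+d|^2$. For $v\geq\frac12$, this gives
\begin{equation}\label{boundG}
|G(\tau)|\ll1+(mv)^{k-\frac98}\sum_{c\geq1}\sum_{d\in\Z}|c\tau+d|^{\frac14-k}
\ll m^{\frac b2}\Bigl(\frac vm\Bigr)^{\frac18}.
\end{equation}
Here the sum over $d$ is $O((cv)^{5/4-k})$, and the sum over $c$ then converges because $k\geq\frac52$.

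For $v\geq\frac12$ we have $\Theta=v\fe_0+O(e^{-\eta v})$, with $\eta>0$ independent of $m$. By \eqref{boundG}, replacing $\Theta$ by $v\fe_0$ changes $\int_{\cF_T}\langle G,\Theta\rangle\,d\mu$ by $O(m^{b/2})$. Again by \eqref{boundG},
\[
\int_{\cF_m}|\langle G,v\fe_0\rangle|\,d\mu\ll m^{\frac b2}\int_0^m\Bigl(\frac vm\Bigr)^{\frac18}\frac{dv}v\ll m^{\frac b2}.
\]
In the remaining range $m<v\leq T$, only the identity coset contributes to $P$. There $G=F_m-q^{-m}\fe_0$, and so $\int_0^1\langle G,\fe_0\rangle\,du=a(m)$. Hence, uniformly in $T$,
\begin{equation}\label{partG}
\int_{\cF_T}\langle G,\Theta\rangle\,d\mu=a(m)\log\frac Tm+O(m^{\frac b2}).
\end{equation}
Substituting \eqref{partP} and \eqref{partG} into \eqref{green} proves the proposition.
\end{proof}

\subsection{Consequences}
The following corollary plays the role of \cite[Theorems 5.7 and 5.8]{SSTT}.

\begin{corollary}\label{global}
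As $m\to\infty$, we have
\begin{equation}\label{total}
\sum_\sigma I_\sigma(m)+\sum_\fP(\cY.\cZ(m))_\fP\log|\cO_K/\fP|\asymp m^{\frac b2}\log m.
\end{equation}
Moreover, for each place $w$, we have $\Delta_w(m)\leq m^b$ for all sufficiently large $m$.
\end{corollary}

\begin{proof}
By \eqref{height}, \eqref{heightbound} and Proposition \ref{arch}, the left side of \eqref{total} equals
\[
\tfrac12[K:\Q]\,a(m)\log m+O\bigl(m^{\frac b2}\sqrt{\log m}\bigr).
\]
So \eqref{total} follows from \eqref{eisenstein}. All the terms in \eqref{total} are nonnegative, so each is $O(m^{b/2}\log m)$. Using \eqref{compare} when $w$ is finite, we deduce that $\Delta_w(m)\leq I_w(m)\ll m^{b/2}\log m$.
\end{proof}

\section{Improving the diophantine bound}\label{sec:gap}

We now lower the exponent $b$ in Corollary \ref{global} to $\frac18$, for suitable $m$.

\begin{proposition}\label{gap}
Let $S$ satisfy \eqref{sparse}, and let $\Sigma$ be a finite set of places. There are arbitrarily large $m\in S$ such that $\Delta_w(m)\leq m^{1/8}$ for every $w\in\Sigma$.
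\end{proposition}

\begin{proof}
Put $n=(b+2)|\Sigma|$. Take a large $m_0\in S$, and use \eqref{sparse} to choose $m_1,\dots,m_n\in S$ with
\[
m_i^{16b}\leq m_{i+1}\leq m_i^{16bC}.
\]
Then $m_n\leq m_0^{O(1)}$; here and below, the implied constants do not depend on $m_0$. We claim that one of $m_0,\dots,m_n$ has the required property.

Suppose not. By the pigeonhole principle, there are a place $w\in\Sigma$ and a set $J$ of $b+3$ indices such that $\Delta_w(m_j)>m_j^{1/8}$ for $j\in J$. For each $j\in J$, choose $\lambda_j\in L_w$ with $Q(\lambda_j)=m_j$ and with depth $\Delta_w(m_j)$. By Corollary \ref{global} and the definition of depth,
\begin{equation}\label{window}
\exp(-m_j^b)\leq\|\lambda_j\|_w\leq\sqrt{m_j}\,\exp(-m_j^{1/8}).
\end{equation}

The lattice $L_w$ has rank at most $b+2$, so there is a nontrivial relation $\sum_{j\in J}c_j\lambda_j=0$. The coordinates of the $\lambda_j$ are $O(\sqrt{m_n})$. By Cramer's rule, we may take the $c_j$ to be integers of size at most $m_0^{O(1)}$. For $c_j\neq0$, both $|c_j|_w$ and $|c_j|_w^{-1}$ are then at most $m_0^{O(1)}$.

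Let $i$ be the least index with $c_i\neq0$. For $j>i$ we have $m_j^{1/8}\geq m_i^{2b}$. Lemma \ref{norm} and \eqref{window} now give
\[
\exp(-m_i^b)\leq\|\lambda_i\|_w\leq\sum_{j\in J,\ j>i}\frac{|c_j|_w}{|c_i|_w}\,\|\lambda_j\|_w\leq m_0^{O(1)}\exp(-m_i^{2b}).
\]
Hence $m_i^{2b}-m_i^b=O(\log m_0)$. Since $m_i\geq m_0$, this is impossible when $m_0$ is large.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that only finitely many primes $\fP$ have the stated property. Let $\Sigma$ consist of these primes and of all the embeddings $\sigma$. For $m\in S$ and $\fP\notin\Sigma$, we have $(\cY.\cZ(m))_\fP=0$. So \eqref{total} and \eqref{compare} show that
\[
\sum_{w\in\Sigma}I_w(m)\gg m^{\frac b2}\log m
\]
for all large $m\in S$. On the other hand, by Proposition \ref{gap} and Corollary \ref{local}(2), there are arbitrarily large $m\in S$ for which
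\[
\sum_{w\in\Sigma}I_w(m)\ll m^{\frac b2}\sqrt{\log m}.
\]
This contradiction proves Theorem \ref{main}, and with it Theorem \ref{sstt}.
\end{proof}

\end{document}
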